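\documentclass[11pt,oneside]{amsart}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Long progressions in the Piatetski-Shapiro primes]{Arbitrarily long arithmetic progressions in the Piatetski-Shapiro primes of a fixed exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $c\in(1,243/205)$ we prove that the primes of the form $\fl{n^c}$ contain arbitrarily long arithmetic progressions, as does every subset of them with positive relative upper density. Previous results required $c-1$ to be exponentially small in the length of the progression. We find the order of magnitude of the number of progressions whose indices $n$ are also in progression, and we treat a general class of convex functions in place of $x^c$. We also determine the threshold for typical exponents: for almost every $c>1$, these primes contain arbitrarily long progressions if and only if $c<2$.
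\end{abstract}
\maketitle

\section{Introduction}
In 2008 Green and Tao \cite{GT} proved that every set of primes with positive relative upper density contains arbitrarily long arithmetic progressions. The classical examples of sets of primes that are thinner by a power are the Piatetski-Shapiro primes
\[
\PP_c\coloneqq\PP\cap\N_c,\qquad\text{where }\N_c\coloneqq\{\fl{n^c}:n\in\N\}\text{ and }c>1.
\]
Piatetski-Shapiro \cite{PS} showed that $\PP_c$ is infinite for $c<12/11$. The lower bound
\begin{equation}\label{PNT}
|\{n\le X:\fl{n^c}\in\PP\}|\gtrsim_c\frac{X}{\log X}\quad\text{for all large }X
\end{equation}
was established for every $c\in(1,243/205)$ by Rivat and Wu \cite{RW}, and for almost every $c\in(1,2)$ by Leitmann and Wolke \cite{LW}.

Progressions in $\PP_c$ have been studied one length at a time. Mirek \cite{Mi} proved Roth's theorem in $\PP_c$ for $c<72/71$. Li and Pan \cite{LP} found $k$-term progressions when $1-1/c<2^{-2^{k^24^k}}$. In 2026 Shao and Sun \cite{SS} widened this range to $1-1/c<2^{-Ck}$, and they obtained an asymptotic formula when $c-1$ is sufficiently small in terms of $k$.

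These works compare $\N_c$ with the integers on a global scale. The number of factors to be controlled grows with $k$, each factor costs a power of the density of $\N_c$, and so the admissible range of $c$ shrinks to a point. They leave open whether there is even one $c>1$ for which $\PP_c$ contains arbitrarily long progressions.

We answer this question in the whole range in which \eqref{PNT} holds. Let $\mathcal T_{c,k}(X)$ be the number of pairs $(n,r)\in\N^2$ with $n+(k-1)r\le X$ such that the numbers $\fl{(n+jr)^c}$, $0\le j<k$, are primes in arithmetic progression.

\begin{theorem}\label{MainNc}
Let $c\in(1,243/205)$, or more generally let $c\in(1,2)$ satisfy \eqref{PNT}. Then every subset of $\PP_c$ with positive relative upper density contains arbitrarily long arithmetic progressions. Moreover, for every $k\ge3$ and all large $X$,
\begin{equation}\label{order}
\mathcal T_{c,k}(X)\simeq_{c,k}\frac{X^{2-c/2}}{(\log X)^k}.
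\end{equation}
\end{theorem}

The count \eqref{order} explains why a global comparison cannot work. Put $\gamma=1/c$. The random model predicts about $Y^{2-k(1-\gamma)}(\log Y)^{-k}$ progressions of length $k$ in $\PP_c\cap[1,Y]$, whereas we find $\gtrsim Y^{2\gamma-1/2}(\log Y)^{-k}$ of them, with all terms of size $\simeq Y$. Hence for these $c$ the asymptotic formula of \cite{SS} is false as soon as $(k-2)(1-\gamma)>1/2$.

For $c>2$, Saito and Yoshida \cite{SY} left open whether even $\N_c$ contains long progressions. Saito \cite{Sa} showed that it has only finitely many three-term progressions for almost every $c>10$. Our second result locates the transition.

\begin{theorem}\label{Threshold}
For every $c_0>2$, the set of $c\ge c_0$ for which $\N_c$ contains arbitrarily long arithmetic progressions has Hausdorff dimension at most $2/c_0$. Consequently, for almost every $c>1$, the set $\PP_c$ contains arbitrarily long arithmetic progressions if and only if $c<2$.
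\end{theorem}

For an individual $c\in[243/205,2)$ our result is conditional on \eqref{PNT}, and we do not decide any individual exponent $c>2$.

Theorem~\ref{MainNc} comes from a statement about a single scale, in which only two derivatives of the function matter.

\begin{definition}
Let $K\ge2$ be an integer and let $(KN)^{-1}\le\lambda\le N^{-1/K}$. A function $h\in\mathcal C^2([N,2N])$ is \emph{$(K,\lambda)$-curved} if
\[
h\ge N,\qquad 1\le h'\le N,\qquad \lambda\le h''\le K\lambda\qquad\text{on }[N,2N].
\]
For $A\subseteq[N,2N]\cap\Z$, let $\mathcal T_k(A,H)$ be the number of pairs $(n,r)$ with $1\le r\le H$ such that $n+jr\in A$ for $0\le j<k$ and the numbers $\fl{h(n+jr)}$ form an arithmetic progression.
\end{definition}

For large $N$ and suitable $K$ and $\lambda$, this class contains $x\log x$ and the functions $x^c(\log x)^a$ with $1<c<2$ and $a\in\R$.

\begin{theorem}\label{MTHM}
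For every $k\ge3$ there is $L=L(k)$ with the following property. Let $K\ge2$, let $\delta>0$, and let $N$ be large in terms of $k,K,\delta$. Let $h$ be $(K,\lambda)$-curved, let $A\subseteq[N,2N]\cap\Z$ be such that $\fl{h(n)}$ is prime for all $n\in A$, and let $(\log N)^L\le H\le2\lambda^{-1/2}$. Then
\begin{equation}\label{upper}
|A|\lesssim_{k,K}\frac N{\log N}\qquad\text{and}\qquad\mathcal T_k(A,H)\lesssim_{k,K}\frac{NH}{(\log N)^k}.
\end{equation}
If $|A|\ge\delta N/\log N$, then also
\begin{equation}\label{lower}
\mathcal T_k(A,H)\gtrsim_{k,K,\delta}\frac{NH}{(\log N)^k}.
\end{equation}
\end{theorem}

The choice $H=(\log N)^L$ gives progressions in $\PP_c$ with first term $p$ and difference $O(p^{1-1/c}(\log p)^L)$. This is the smallest possible up to the logarithmic factor. It is the analogue of the narrow progressions of Tao and Ziegler \cite{TZ}; see also \cite{Sh}.

A recent preprint of OpenAI \cite{OA} announces quasipolynomial bounds in Szemer\'edi's theorem. Inserted into the localization argument of \cite{SY}, those bounds would give another proof of the existence assertion in Theorem~\ref{MainNc}. That route needs intervals of length $\exp((\log\log N)^{C})$ and loses a factor of this size in the count, so it gives neither \eqref{order} nor \eqref{lower}. We do not use \cite{OA}.

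\subsection{Strategy}
One step of our proof, Lemma~\ref{strip}, uses the sawtooth splitting that Daskalakis \cite{Da} used for bilinear ergodic averages along $\fl{n^c}$. In that paper the indicator of the orbit is written as a difference of two floor functions, hence as a smooth term plus a difference of sawtooth functions. A truncated Fourier expansion shows that the sawtooth part is negligible in Gowers-type averages, with a power saving. The smooth part is then passed to a known theorem. In \cite{Da} the saving has to beat the sparsity of $\N_c$, which forces $c<23/22$ already for the $U^3$-norm.

We work on the graph $\{(n,\fl{h(n)})\}\subseteq\Z^2$. An arc of the graph over an interval of length $\lambda^{-1/2}$ lies in a parallelogram of bounded height along a tangent line, and it occupies a positive proportion of the lattice points there. Such localization was used for $\N_c$ by Frantzikinakis and Wierdl \cite{FW} and by Saito and Yoshida \cite{SY}. Inside the parallelogram, the saving only has to beat the level of a sieve. We are free to choose that level in terms of $k$, so the restriction on $c$ disappears.

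In Section~\ref{reduction} we use the relative removal lemma of Conlon, Fox and Zhao \cite{CFZ} to reduce the problem to Gowers-type bounds for a sieve weight on most parallelograms. These bounds are proved in Section~\ref{gowers}, and Section~\ref{conclusion} completes the proofs of Theorems~\ref{MTHM} and~\ref{MainNc}. Section~\ref{large} treats $c>2$. There a long progression produces a rational point very close to a curved surface, and we count such points by the method of Huang \cite{Hu}.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $\Phi(x)=x-\fl x-1/2$, and $\|x\|$ is the distance from $x$ to $\Z$. The relations $A\lesssim B$, $B\gtrsim A$ and $A=O(B)$ mean that $|A|\le CB$, and $A\simeq B$ means that $A\lesssim B\lesssim A$. The symbol $\E$ denotes the average over a finite set. We write $\mu$ and $\phi$ for the M\"obius and Euler functions.

Sections~\ref{reduction}--\ref{conclusion} involve an auxiliary integer $w\ge1$. In those sections implied constants may depend on $k$ and $K$, but not on $w$ unless this is indicated, and $N$ is always large in terms of $k$, $K$, $\delta$ and $w$.

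\section{Main reduction}\label{reduction}
We begin with two known results.

\begin{lemma}\label{saw}
For real numbers $t_1,\dots,t_T$ and $J\in\N$,
\[
\Big|\sum_{n=1}^T\Phi(t_n)\Big|\lesssim\frac TJ+\sum_{j=1}^J\frac1j\Big|\sum_{n=1}^Te(jt_n)\Big|.
\]
\end{lemma}
\begin{proof}
This follows from Vaaler's truncated Fourier expansion of $\Phi$; see \cite[Theorem A.6]{GK}.
\end{proof}

Let $V$ and $B$ be finite nonempty sets, and write $x=(x_0,\dots,x_{k-1})$ for elements of $B^k$. For $0\le j<k$, let $\nu_j\colon V\times B^k\to[0,\infty)$ be independent of $x_j$. We call the family $(\nu_j)$ \emph{$\eta$-uniform} if
\begin{equation}\label{lfc}
\Big|\E_{P^0,P^1\in V}\,\E_{x^0,x^1\in B^k}\prod_{(j,\iota,\omega)\in\Omega}\nu_j(P^\iota,x^\omega)-1\Big|\le\eta
\end{equation}
for every set $\Omega$ of triples with $0\le j<k$, $\iota\in\{0,1\}$ and $\omega=(\omega_i)_{i\ne j}\in\{0,1\}^{k-1}$. Here $x^\omega=(x_i^{\omega_i})_{i\ne j}$.

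\begin{theorem}[Relative removal lemma]\label{removal}
For every $k\ge3$ and $\varepsilon>0$ there is $\eta>0$ with the following property. Let $(\nu_j)$ be $\eta$-uniform, let $0\le g_j\le\nu_j$ be independent of $x_j$, and suppose that $\E\prod_jg_j\le\eta$. Then $V\times B^k$ is covered by sets $E_0,\dots,E_{k-1}$ such that $1_{E_j}$ is independent of $x_j$ and $\E(g_j1_{E_j})\le\varepsilon$.
\end{theorem}
\begin{proof}
This is \cite[Theorem 2.12]{CFZ} for the hypergraph on $\{*,0,\dots,k-1\}$ whose edges are the complements of $0,\dots,k-1$; the $E_j$ are the removed sets. The statement there has $o(1)$ in \eqref{lfc}. Applying it to a sequence of putative counterexamples with $\eta\to0$ gives the present form.
\end{proof}

Let $h,\lambda,H$ be as in Theorem~\ref{MTHM}. Put $Z=[N,2N]\cap\Z$ and
\[
U=\lceil2\lambda^{-1/2}\rceil,\quad C_0=10Kk,\quad \ell_0=k2^{k-1},\quad L=2\ell_0+2\cdot4^{\ell_0}+1,\quad R=U^{1/(100\ell_0)}.
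\]
Then $H\le U$, $\lambda U^2\le9$, $N^{1/(2K)}\le U\lesssim N^{1/2}$ and $\log R\simeq\log N$. Let $W=\prod_{p\le w}p$, and let $b$ be coprime to $W$.

Fix a smooth function $\chi\colon\R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$, and let $c_\chi=\int_0^\infty(\chi')^2$. We use the smoothed Goldston--Y\i ld\i r\i m weight
\[
\nu(m)=\Theta\Big(\sum_{d\mid m}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2,\qquad\Theta=\frac{\phi(W)\log R}{Wc_\chi}.
\]
It is a periodic function on $\Z$, and $\nu(p)=\Theta$ for every prime $p>R$. For a point $P=(n,m)$ we write $\nu(P)=\nu(m)$.

For $z\in Z$ and $t>0$ define
\begin{align*}
V_z&=\{(n,m)\in\Z\times(b+W\Z):|n-z|\le C_0U,\ -C_0<m-h(z)-h'(z)(n-z)\le C_0\},\\
B_z(t)&=\{(r,y)\in\Z\times W\Z:|r|\le tH,\ |y-h'(z)r|\le t\},\qquad B_z=B_z(1/k).
\end{align*}
For $x\in B_z^k$ let
\[
\psi_j(x)=\sum_{i=0}^{k-1}(j-i)x_i=\psi_0(x)+j\sum_{i=0}^{k-1}x_i.
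\]
The form $\psi_j$ is independent of $x_j$ and takes values in $B_z(k)$.

\begin{lemma}\label{geometry}
Let $z\in Z$.
\begin{itemize}
\item[(i)] If $n\in Z$, $|n-z|\le U$ and $\fl{h(n)}\equiv b\pmod W$, then $(n,\fl{h(n)})-B_z(k)\subseteq V_z$.
\item[(ii)] We have $|B_z|\gtrsim H/W$, and there are $\gtrsim|B_z|^{k-1}$ tuples $x\in B_z^k$ with $\sum_ix_i=0$.
\end{itemize}
\end{lemma}
\begin{proof}
By Taylor's formula, $|\fl{h(n)}-h(z)-h'(z)(n-z)|\le1+K\lambda U^2/2\le5K$. This gives (i).

Among the integers $0\le r\le H/k$, at least $H/(k^2W)$ have $h'(z)r$ in a common arc of $\R/W\Z$ of length $1/k$. Subtracting one of them from each gives the first claim in (ii).

The parallelogram defining $B_z$ is covered by $O(1)$ translates of the one defining $B_z(1/(2k^2))$. Differences of points of $\Z\times W\Z$ in one translate lie in $B_z(1/k^2)$, so $|B_z(1/k^2)|\gtrsim|B_z|$. Finally, any $x_1,\dots,x_{k-1}\in B_z(1/k^2)$ can be completed by $x_0=-(x_1+\dots+x_{k-1})\in B_z$.
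\end{proof}

The following proposition is proved in Section~\ref{gowers}.

\begin{proposition}\label{key}
There are a set $Z_0\subseteq Z$ and a function $\sigma\colon Z\to[0,\infty)$ such that
\begin{equation}\label{exceptional}
|Z\setminus Z_0|\lesssim NU^{-2/5},\qquad\sum_{z\in Z}\sigma(z)\lesssim Nw^{-1/2},
\end{equation}
and the following hold for every $z\in Z_0$.
\begin{itemize}
\item[(i)] $|V_z|\simeq U/W$ and $\E_{P\in V_z}\nu(P)\lesssim1$.
\item[(ii)] The family $\nu_j(P,x)=\nu(P+\psi_j(x))$ on $V_z\times B_z^k$ is $O(w^{-1}+\sigma(z))$-uniform.
\end{itemize}
\end{proposition}

We now show how uniformity produces progressions. With $A$ as in Theorem~\ref{MTHM}, set
\begin{gather*}
G=\{(n,\fl{h(n)}):n\in A,\ \fl{h(n)}\equiv b\ (\mathrm{mod}\ W)\},\\
G_z=\{(n,m)\in G:|n-z|\le U\},\qquad\rho(z)=\Theta W|G_z|/U.
\end{gather*}
Note that $\Theta1_G\le\nu$ and $G_z\subseteq V_z$. The next proof uses degenerate simplices, as in the usual deduction of Szemer\'edi's theorem from the removal lemma.

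\begin{proposition}\label{local}
For every $\rho_0>0$ there is $\eta=\eta(k,K,\rho_0)>0$ with the following property. Suppose that $z\in Z_0$, that $\rho(z)\ge\rho_0$, and that the family in Proposition~\ref{key}(ii) is $\eta$-uniform. Then $\gtrsim_{w,\rho_0}UH(\log N)^{-k}$ of the pairs $(n,r)$ counted by $\mathcal T_k(A,H)$ satisfy $|n-z|\le2C_0U$.
\end{proposition}
\begin{proof}
Let $\varepsilon$ be small in terms of $k,K,\rho_0$, and take $\eta$ from Theorem~\ref{removal}. Put $g_j(P,x)=\Theta1_G(P+\psi_j(x))$. We claim that $\E\prod_jg_j>\eta$.

Otherwise we obtain sets $E_j$ as in Theorem~\ref{removal}. If $\sum_ix_i=0$, then all the $\psi_j(x)$ coincide, and so
\[
\Theta1_G(P+\psi_0(x))\le\sum_j(g_j1_{E_j})(P,x).
\]
Sum this over $P\in V_z$ and over the tuples $x$ with zero sum. Such a tuple is determined by any $k-1$ of its entries, so the right side contributes at most $k\varepsilon|V_z||B_z|^{k-1}$. By Lemma~\ref{geometry}, the left side contributes $\gtrsim\Theta|G_z||B_z|^{k-1}$. Thus $\rho(z)\lesssim\varepsilon$, a contradiction.

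Hence at least $\eta\Theta^{-k}|V_z||B_z|^k$ pairs $(P,x)$ satisfy $P+\psi_j(x)\in G$ for all $j$. Each gives a progression in $G$ with first term $P+\psi_0(x)$ and difference $\sum_ix_i\in B_z(1)$. A given first term and difference arise from at most $|B_z|^{k-1}$ pairs. We therefore obtain at least
\[
\eta\Theta^{-k}|V_z||B_z|\gtrsim_{w,\rho_0}UH(\log N)^{-k}
\]
progressions, and the first coordinates of their terms lie within $2C_0U$ of $z$.

Since $G$ is a graph, a progression whose difference has first coordinate zero is constant. There are $O(U)$ of these, which is negligible because $L>k$. Reversing the remaining progressions where necessary completes the proof.
\end{proof}

\section{Gowers-type bounds}\label{gowers}
The proof of Proposition~\ref{key} rests on three lemmas. For an integer $y\ne0$ let $\tau(y)=\sum_{p\mid y,\,p>w}p^{-1/2}$. We define
\[
Z_0=\{z\in Z:\|jh'(z)\|\ge U^{-1/2}\text{ for }1\le j\le U^{1/10}\},\qquad
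\sigma(z)=\frac WH\sum_{\substack{(r,y)\in B_z(C_0)\\y\ne0}}\tau(y).
\]

\begin{lemma}\label{slopes}
The estimates \eqref{exceptional} hold, and $\sum_{z\in Z}|B_z(C_0)|\lesssim NH/W$.
\end{lemma}
\begin{proof}
We first show that, whenever $\theta,\varepsilon>0$ and $\theta\lambda\lesssim\varepsilon$,
\begin{equation}\label{level}
|\{z\in Z:\|\theta h'(z)\|\le\varepsilon\}|\lesssim\varepsilon N(1+1/\theta).
\end{equation}
We may assume that $\varepsilon\le1/2$. The function $\theta h'$ increases at rate $\simeq\theta\lambda$. Its range meets $O(\theta\lambda N+1)$ intervals $[l-\varepsilon,l+\varepsilon]$ with $l\in\Z$, and each of them accounts for $O(\varepsilon/(\theta\lambda))$ integers $z$. Since $\lambda\gtrsim1/N$, this gives \eqref{level}.

Taking $\theta=j$ and $\varepsilon=U^{-1/2}$, and summing over $j\le U^{1/10}$, bounds $|Z\setminus Z_0|$.

Now let $p$ be $1$ or a prime larger than $w$. If $(r,y)\in B_z(C_0)$ and $p\mid y$, then $Wp\mid y$, and so $\|rh'(z)/(Wp)\|\le C_0/(Wp)$. For given $z$ and $r$ there are $O(1)$ values of $y$. Since $|r|\lambda\lesssim1$, we may apply \eqref{level} for each $r\ne0$ to get
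\begin{equation}\label{divisible}
\sum_{z\in Z}|\{(r,y)\in B_z(C_0):p\mid y\}|\lesssim N+\sum_{0<|r|\le C_0H}\Big(\frac N{Wp}+\frac N{|r|}\Big)\lesssim\frac{NH}{Wp}+N\log N.
\end{equation}
The case $p=1$ gives the last claim of the lemma.

All the $y$ in question are $O(N^2)$, so the primes $p>(\log N)^4$ contribute $O(1/\log N)$ to $\tau(y)$. Using \eqref{divisible} for the other primes, together with $H\ge(\log N)^4$, we obtain
\[
\sum_{z\in Z}\sigma(z)\lesssim\sum_{w<p\le(\log N)^4}p^{-1/2}\Big(\frac Np+\frac{NW\log N}H\Big)+\frac N{\log N}\lesssim Nw^{-1/2}.\qedhere
\]
\end{proof}

For $\mathbf y=(y_1,\dots,y_\ell)\in(W\Z)^\ell$, let $\fS(\mathbf y)$ be the mean value of the periodic function $\prod_j\nu(m+y_j)$ over $m\in b+W\Z$. The second lemma is the splitting into a smooth part and a sawtooth part.

\begin{lemma}\label{strip}
Let $z\in Z_0$. Then $|V_z|\simeq U/W$, and for all $\ell\le\ell_0$ and $\mathbf y\in(W\Z)^\ell$,
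\[
\E_{(n,m)\in V_z}\prod_{j=1}^\ell\nu(m+y_j)=\fS(\mathbf y)+O(U^{-1/20}).
\]
\end{lemma}
\begin{proof}
Let $q\le U^{1/10}$, let $a\in\Z$, and put $t_n=h(z)+h'(z)(n-z)-a$. For a given $n$, the number of $m\equiv a\pmod q$ with $-C_0<m-h(z)-h'(z)(n-z)\le C_0$ is
\[
\Big\lfloor\frac{t_n+C_0}q\Big\rfloor-\Big\lfloor\frac{t_n-C_0}q\Big\rfloor=\frac{2C_0}q+\Phi\Big(\frac{t_n-C_0}q\Big)-\Phi\Big(\frac{t_n+C_0}q\Big).
\]
Sum this over $|n-z|\le C_0U$, and apply Lemma~\ref{saw} with $J=\fl{U^{1/10}}$. The exponential sums are geometric, and they are bounded by $\|jh'(z)/q\|^{-1}\le q\|jh'(z)\|^{-1}\le U^{3/5}$. The total is therefore
\[
\frac{2C_0(2C_0U+1)}q+O(U^{9/10}).
\]
Taking $q=W$ gives $|V_z|\simeq U/W$. It also follows that, when $W\mid q$, every class modulo $q$ inside $b+W\Z$ contains the second coordinates of a proportion $W/q+O(WU^{-1/10})$ of the points of $V_z$.

Now expand $\prod_j\nu(m+y_j)$ as a sum over divisors. There are at most $R^{2\ell}\le U^{1/50}$ terms, with coefficients bounded by $\Theta^\ell$. On $b+W\Z$, each term either vanishes or is a multiple of the indicator of one class to a modulus $q\le WU^{1/50}$ divisible by $W$. The main terms add up to $\fS(\mathbf y)$. The errors add up to $O(\Theta^\ell WU^{1/50-1/10})=O(U^{-1/20})$.
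\end{proof}

The third lemma is a standard sieve computation; compare \cite{CFZ2,TZ}. We include a proof in order to have uniformity in $\mathbf y$. Write
\[
\mathcal D(\mathbf y)=\prod_{i<j}(y_i-y_j),\qquad\kappa(n)=\frac1w+\sum_{p\mid n,\,p>w}\frac1p.
\]

\begin{lemma}\label{sieve}
Let $\ell\le\ell_0$ and $\mathbf y\in(W\Z)^\ell$. Then $\fS(\mathbf y)\lesssim(\log N)^{\ell+4^\ell}$. If the $y_j$ are distinct, then
\[
|\fS(\mathbf y)-1|\le\exp\big(C\kappa(\mathcal D(\mathbf y))\big)-1\quad\text{for some }C=C(k).
\]
\end{lemma}
\begin{proof}
Expand the squares, with divisors $d_j,d_j'$ of $m+y_j$. Only divisors coprime to $W$ occur, and the density of the admissible $m$ is at most the reciprocal of their least common multiple. Hence $\fS(\mathbf y)\le\Theta^\ell\prod_{p\le R}(1+4^\ell/p)$, which gives the first claim.

Write $e^x\chi(x)=\int\Psi(\xi)e^{-ix\xi}\,d\xi$, where $\Psi$ is a Schwartz function. Put $s_j=(1+i\xi_j)/\log R$, and define $s_j'$ from $\xi_j'$ in the same way. By absolute convergence and the Chinese remainder theorem,
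\begin{gather*}
\fS(\mathbf y)=\Theta^\ell\int_{\R^{2\ell}}\prod_{p>w}E_p\prod_{j}\Psi(\xi_j)\Psi(\xi_j')\,d\xi\,d\xi',\\
\text{where}\quad E_p=\frac1p\sum_{a\bmod p}\ \prod_{j:\,p\mid a+y_j}(1-p^{-s_j})(1-p^{-s_j'}).
\end{gather*}
We always have $E_p=1+O(1/p)$. If $p\nmid\mathcal D(\mathbf y)$, then $E_p=1-p^{-1}\sum_j(p^{-s_j}+p^{-s_j'}-p^{-s_j-s_j'})$. Thus
\[
E_p=\Big(1+O\Big(\frac1{p^2}+\frac{1_{p\mid\mathcal D(\mathbf y)}}p\Big)\Big)\prod_j\frac{(1-p^{-1-s_j})(1-p^{-1-s_j'})}{1-p^{-1-s_j-s_j'}}.
\]
Let $\zeta_W(s)=\prod_{p>w}(1-p^{-s})^{-1}$. It follows that
\[
\Theta^\ell\prod_{p>w}E_p=(1+\epsilon)\prod_jF_R(\xi_j,\xi_j'),\qquad F_R(\xi,\xi')=\frac{\Theta\,\zeta_W(1+s+s')}{\zeta_W(1+s)\zeta_W(1+s')},
\]
where $|\epsilon|\le\exp(O(\kappa(\mathcal D(\mathbf y))))-1$ uniformly in the $\xi_j$ and $\xi_j'$.

The function $F_R$ does not depend on $\mathbf y$ or $b$. For fixed $w$ and $R\to\infty$, it tends pointwise to
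\[
F(\xi,\xi')=\frac{(1+i\xi)(1+i\xi')}{c_\chi(2+i\xi+i\xi')}.
\]
Moreover, $|\zeta_W(1+s+s')|\lesssim\log R$ and $|\zeta_W(1+s)|^{-1}\lesssim_w(1+|\xi|)^2/\log R$. For small $|s|$ the latter bound comes from the pole of $\zeta$. Otherwise $\log R\lesssim1+|\xi|$, and it follows from $|\zeta_W(1+s)|^{-1}\le\zeta(1+1/\log R)$. Dominated convergence now gives
\begin{gather*}
\iint F_R(\xi,\xi')\Psi(\xi)\Psi(\xi')\,d\xi\,d\xi'\to\frac1{c_\chi}\int_0^\infty\Big(\int(1+i\xi)e^{-(1+i\xi)x}\Psi(\xi)\,d\xi\Big)^2dx=1,\\
\iint|F_R(\xi,\xi')\Psi(\xi)\Psi(\xi')|\,d\xi\,d\xi'\to\iint|F(\xi,\xi')\Psi(\xi)\Psi(\xi')|\,d\xi\,d\xi'=O(1).
\end{gather*}
So, for $N$ large in terms of $w$, we have $|\fS(\mathbf y)-1|\le w^{-1}+O(\sup|\epsilon|)$. This implies the second claim, because $w^{-1}\le\kappa$ and $C'(e^t-1)\le e^{C't}-1$ for $C'\ge1$ and $t\ge0$.
\end{proof}

We bound the right side in Lemma~\ref{sieve} by a device of Tao and Ziegler. Telescoping over the prime factors of $n$ in increasing order and using Mertens' estimate, we get, for each fixed $C$,
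\begin{equation}\label{linearize}
\exp(C\kappa(n))-1\lesssim_C\frac1w+\sum_{p\mid n,\,p>w}\frac{(\log 2p)^C}p\lesssim_C\frac1w+\tau(n).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{key}]
Lemma~\ref{slopes} gives \eqref{exceptional}. Lemmas~\ref{strip} and~\ref{sieve} with $\ell=1$ give (i).

For (ii), fix $\Omega$, and let $y_{j,\omega}$ be the second coordinate of $\psi_j(x^\omega)$. Let $\mathbf y$ be the tuple of these $\ell_0$ numbers, and let $\mathbf y_\iota$ be the subtuple indexed by the pairs with $(j,\iota,\omega)\in\Omega$. Averaging first over $P^0$ and $P^1$ by Lemma~\ref{strip}, we see that the average in \eqref{lfc} equals
\[
\E_{x^0,x^1\in B_z^k}\fS(\mathbf y_0)\fS(\mathbf y_1)+O(U^{-1/40}).
\]

The variables occurring in $\psi_j(x^\omega)$ determine $j$ and $\omega$. Hence the difference of two of these forms with distinct labels is a nonzero linear form in the $2k$ variables. Its values lie in $B_z(2k)\subseteq B_z(C_0)$, and each value is taken with probability at most $|B_z|^{-1}\lesssim W/H$. This has two consequences.

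First, since $h'\ge1$, only $O(1)$ points of $B_z(C_0)$ have second coordinate zero. So $\mathcal D(\mathbf y)=0$ with probability $O(W/H)$. By Lemma~\ref{sieve}, this event contributes $O(WH^{-1}(\log N)^{L-1})=O(w^{-1})$ to the average of $|\fS(\mathbf y_0)\fS(\mathbf y_1)-1|$.

Second, if $\mathcal D(\mathbf y)\ne0$, then Lemma~\ref{sieve} and \eqref{linearize} give
\[
|\fS(\mathbf y_0)\fS(\mathbf y_1)-1|\le\exp\big(2C\kappa(\mathcal D(\mathbf y))\big)-1\lesssim\frac1w+\sum_{(j,\omega)\ne(j',\omega')}\tau(y_{j,\omega}-y_{j',\omega'}).
\]
By the definition of $\sigma$, each term of the last sum contributes $O(\sigma(z))$ to the average. This proves (ii).
\end{proof}

\section{Concluding the proofs of Theorems~\ref{MTHM} and~\ref{MainNc}}\label{conclusion}
\begin{proof}[Proof of Theorem~\ref{MTHM}]
For any $w$ and $b$, Proposition~\ref{key} gives
\begin{equation}\label{rhobounds}
\rho(z)\lesssim1\quad\text{for }z\in Z_0,\qquad\sum_{z\in Z\setminus Z_0}\rho(z)\lesssim NU^{-2/5}W\log N\lesssim NU^{-1/5}.
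\end{equation}
Every $n\in Z$ is within distance $U$ of at least $U$ elements of $Z$, so
\begin{equation}\label{rhosum}
\sum_{z\in Z}\rho(z)\ge\Theta W|G|.
\end{equation}

We first prove \eqref{upper}, taking $w=W=1$. The bound for $|A|$ follows from \eqref{rhobounds} and \eqref{rhosum}. Let $(n,r)$ be counted by $\mathcal T_k(A,H)$, and put $y=\fl{h(n+r)}-\fl{h(n)}\ge1$. For every $z\in Z$ with $|z-n|\le U$ we have $(n,\fl{h(n)})\in V_z$. We also have $(r,y)\in B_z(C_0)$, because $|y-h'(z)r|\le1+2K\lambda U^2\le C_0$. Therefore
\[
U\,\mathcal T_k(A,H)\lesssim|Z\setminus Z_0|\,UH+\Theta^{-k}\sum_{z\in Z_0}\sum_{\substack{(r,y)\in B_z(C_0)\\y\ne0}}\ \sum_{(n,m)\in V_z}\prod_{j=0}^{k-1}\nu(m+jy).
\]
By Lemmas~\ref{strip} and~\ref{sieve} and by \eqref{linearize}, the innermost sum is $O(U(1+\tau(y)))$. Lemma~\ref{slopes} now gives the second bound in \eqref{upper}.

We turn to \eqref{lower}. For any $w$ we can choose $b$ so that $|G|\ge|A|/\phi(W)$, and then \eqref{rhosum} gives $\sum_z\rho(z)\gtrsim\delta N$. By \eqref{rhobounds}, there is $\rho_0=\rho_0(k,K,\delta)>0$, \emph{independent of $w$}, such that $\rho(z)\ge\rho_0$ for at least $\rho_0N$ elements $z\in Z_0$.

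Take $\eta$ from Proposition~\ref{local}. By \eqref{exceptional}, we have $\sigma(z)\le w^{-1/4}$ for all but $O(Nw^{-1/4})$ values of $z$. Now fix $w$ large in terms of $k,K,\rho_0,\eta$. Then at least $\rho_0N/2$ values of $z$ satisfy all the hypotheses of Proposition~\ref{local}. Each of them supplies $\gtrsim_\delta UH(\log N)^{-k}$ pairs $(n,r)$, and each pair is supplied by $O(U)$ values of $z$. This proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainNc}]
For large $N$ and a suitable $K=K(c)$, the function $h(x)=x^c$ is $(K,\lambda)$-curved with $\lambda=c(c-1)(2N)^{c-2}$.

Let $S\subseteq\PP_c$ have positive relative upper density, and let $A=\{n:\fl{n^c}\in S\}$. By \eqref{PNT}, there is $\delta>0$ such that $|A\cap[1,X]|\ge\delta X/\log X$ for arbitrarily large $X$. When $S=\PP_c$, this holds for all large $X$. Summing the first bound in \eqref{upper} over dyadic intervals shows that $|A\cap[1,\varepsilon X]|\le\delta X/(2\log X)$ for a small fixed $\varepsilon>0$. Hence some interval $[N,2N]\subseteq[1,X]$ with $N\simeq X$ contains $\gtrsim N/\log N$ elements of $A$. Applying \eqref{lower} with $H=2\lambda^{-1/2}$ gives $k$-term progressions in $S$, and it also gives the lower bound in \eqref{order}.

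If $(n,r)$ is counted by $\mathcal T_{c,k}(X)$, then
\[
c(c-1)r^2(n+2r)^{c-2}\le(n+2r)^c-2(n+r)^c+n^c<2.
\]
Thus $r\lesssim n^{1-c/2}$. Apart from $O(1)$ pairs, all the indices $n+jr$ therefore lie in one interval $[N,2N]$ with $N=(3/2)^i\le X$, and the same inequality gives $r\le2\lambda^{-1/2}$. Summing \eqref{upper} over $i$ completes the proof.
\end{proof}

\section{Exponents larger than two}\label{large}
This section is independent of the previous three. We need Huang's bound \cite{Hu} for rational points near a surface, uniformly over a family of surfaces. We repeat his duality argument in order to record that uniformity.

Call a family of smooth functions $f\colon\R^2\to\R$ \emph{admissible} if $|\nabla f(x)-\nabla f(y)|\simeq|x-y|$ uniformly in $f,x,y$, and if every derivative of $f$, including $f$ itself, is bounded on bounded sets uniformly in $f$. Then $\nabla f$ is a diffeomorphism of $\R^2$. The Legendre transform $f^*$ is defined by $f^*(\nabla f(x))=x\cdot\nabla f(x)-f(x)$. Since $\nabla f^*=(\nabla f)^{-1}$, the functions $f^*$ again form an admissible family.

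\begin{lemma}\label{huang}
Fix an admissible family, $B\ge1$ and $i\in\N$. Uniformly for $f$ in the family, $Q\ge1$ and $\delta>0$,
\[
\mathcal N_f(Q,\delta)\coloneqq|\{(a,q)\in\Z^2\times\N:q\le Q,\ |a|\le Bq,\ \|qf(a/q)\|\le\delta\}|\lesssim\delta Q^3+Q^{2+1/i}.
\]
\end{lemma}
\begin{proof}
We argue by induction on $i$, for all families and all $B$ at once. The case $i=1$ is trivial. Assume the bound for $i$. We may suppose that $\delta\le1/2$. Let $J=\fl{\min(1/(2\delta),Q^{i/(i+1)})}$, and let $g\ge0$ be a smooth compactly supported function with $g(x)\ge1$ for $|x|\le B$. The Fej\'er kernel $|J^{-1}\sum_{j=1}^Je(jt)|^2$ is $\gtrsim1$ for $\|t\|\le\delta$. Hence
\[
\mathcal N_f(Q,\delta)\lesssim\frac{Q^3}J+\frac1J\sum_{1\le j<J}\Big|\sum_{q\le Q}S(j,q)\Big|,\qquad S(j,q)=\sum_{a\in\Z^2}g(a/q)e(jqf(a/q)).
\]
By Poisson summation,
\[
S(j,q)=q^2\sum_{b\in\Z^2}\int g(x)e\big(jq(f(x)-x\cdot b/j)\big)\,dx.
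\]
Choose $B'\ge1$ so that $|\nabla f|\le B'/2$ on the support of $g$. For $|b|>B'j$, integration by parts bounds the integral by $O((q|b|)^{-3})$.

For $|b|\le B'j$, the phase $f(x)-x\cdot b/j$ has exactly one critical point $x_0$. Its value there is $-f^*(b/j)$, and its gradient has size $\simeq|x-x_0|$. Stationary phase \cite[Theorem 7.7.5]{Ho}, whose constants are uniform under these conditions, shows that the integral equals
\[
(jq)^{-1}A_f(b/j)\,e(-qjf^*(b/j))+O((jq)^{-2}),
\]
where $A_f$ is bounded and independent of $q$. The errors contribute $O(1)$ to $S(j,q)$. Summing over $q$ by parts, we obtain
\[
\mathcal N_f(Q,\delta)\lesssim\frac{Q^3}J+Q+\frac QJ\sum_{1\le j<J}\frac1j\sum_{|b|\le B'j}\min\big(Q,\|jf^*(b/j)\|^{-1}\big).
\]
Apply the induction hypothesis to $f^*$ and $B'$. For $J'\ge1$, with $T$ running over powers of two, it gives
\[
\sum_{j\le J'}\sum_{|b|\le B'j}\min\big(Q,\|jf^*(b/j)\|^{-1}\big)\lesssim\sum_{1\le T\le2Q}T\,\mathcal N_{f^*}(J',1/T)\lesssim J'^3\log(2Q)+QJ'^{2+1/i}.
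\]
Splitting the range of $j$ dyadically, we conclude that
\[
\mathcal N_f(Q,\delta)\lesssim Q^3/J+QJ\log(2Q)+Q^2J^{1/i}\lesssim\delta Q^3+Q^{2+1/(i+1)}.\qedhere
\]
\end{proof}

Let $c>2$ and $\gamma=1/c$. Suppose that $m+jd=\fl{n_j^c}$ for $0\le j\le s$, and put $N=m^\gamma$ and $u=d/m$. Then $n_j=N(1+ju)^\gamma+O(N^{1-c})$ with an absolute constant. So the integer $\Delta^s=\sum_{j=0}^s(-1)^{s-j}\binom sjn_j$ satisfies
\begin{equation}\label{differences}
\Delta^s=Nu^sI_s(\gamma,u)+O_s(N^{1-c}),
\end{equation}
where
\[
I_s(\gamma,u)=\gamma(\gamma-1)\cdots(\gamma-s+1)\int_{[0,1]^s}\big(1+u(t_1+\dots+t_s)\big)^{\gamma-s}dt.
\]
The next lemma says that a long progression cannot have a small difference.

\begin{lemma}\label{spread}
Let $c>2$ and $\eta,u_0\in(0,1)$, and suppose that $\N_c$ contains arbitrarily long progressions. Then it contains four-term progressions with $N$ arbitrarily large and $N^{-\eta}\le u\le u_0$.
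\end{lemma}
\begin{proof}
Let $s_0=\lceil c/\eta\rceil\ge3$. The last $s_0+1$ terms of a sufficiently long progression have $u\le u_0$ and $N$ as large as we wish. With constants depending on $c$ and $\eta$, we have $|I_s(\gamma,u)|\simeq1$ for $1\le s\le s_0$. Since $\Delta^1\ge1$, \eqref{differences} gives $u\gtrsim1/N$.

Suppose that $u<N^{-\eta}$. Put $\theta=(c-2)/3$, and let $s$ be the least integer with $Nu^s\le N^{-\theta}$. Then $1\le s\le s_0$, and by minimality
\[
Nu^s>uN^{-\theta}\gtrsim N^{-1-\theta}=N^{1-c+2\theta}.
\]
For large $N$, \eqref{differences} now gives $0<|\Delta^s|<1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Threshold}]
It suffices to treat $c\in[c_0,c_1]$ for a fixed $c_1$. Fix $0<\eta<\min(1,(c_0-2)/3)$. Implied constants may now depend on $c_0,c_1,\eta$.

We first construct the surfaces. For $i=1,2,3$ let $\Xi_i(\gamma,v,t)=v^iI_i(\gamma,vt)$. These functions are smooth near $[1/c_1,1/c_0]\times[1,2]\times\{0\}$. At $t=0$, the map
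\[
(\gamma,v)\mapsto(x_1,x_2)=(\Xi_1,\Xi_2)=(\gamma v,\gamma(\gamma-1)v^2)
\]
has a smooth inverse, given by $1/\gamma=1-x_2/x_1^2$ and $v=x_1/\gamma$. Moreover, at $t=0$,
\[
\Xi_3=f_0(x_1,x_2)\coloneqq\frac{2x_2^2}{x_1}-x_1x_2,\qquad\det\nabla^2f_0=-\frac{8x_2}{x_1^2}-1=8c-9\ne0.
\]
Fix $(\gamma_*,v_*)\in[1/c_1,1/c_0]\times[1,2]$, and let $x_*$ be its image. By the inverse function theorem, for $(\gamma,v,t)$ near $(\gamma_*,v_*,0)$ we have
\begin{equation}\label{chart}
\Xi_3=f_t(\Xi_1,\Xi_2),\qquad\gamma=\Gamma_t(\Xi_1,\Xi_2),
\end{equation}
where $f_t(x)$ and $\Gamma_t(x)$ are smooth in $(x,t)$ near $(x_*,0)$.

Let $P$ be the quadratic Taylor polynomial of $f_0$ at $x_*$, and let $\chi_1$ be a bump function equal to $1$ near the origin. Replace $f_t$ by $P+\chi_1((x-x_*)/\varrho)(f_t-P)$. This does not change $f_t$ near $x_*$, and the new Hessian differs from that of $P$ by $O(\varrho+|t|\varrho^{-2})$ on all of $\R^2$. Choosing $\varrho$ small and then $|t|$ small, we obtain an admissible family $(f_t)$. By compactness, finitely many charts of this kind cover $[1/c_1,1/c_0]\times[1,2]\times[0,u_0]$ for some $u_0\in(0,1)$. We may shrink the charts so that $\Gamma_t$ is defined, with bounded gradient, on a fixed neighbourhood of their images.

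Now suppose that $c\in[c_0,c_1]$ and that $\N_c$ contains arbitrarily long progressions. Take a progression from Lemma~\ref{spread}, and put $q=n_0$. Let $Q$ and $M$ be the powers of two with $Q/2<q\le Q$ and $v=Mu\in[1,2)$. Then $1/u_0\le M\le2Q^\eta$. Put $t=1/M$ and $a_i=M^i\Delta^i\in\Z$. By \eqref{differences} and $q=N+O(N^{1-c})$,
\[
a_i/q=\Xi_i(\gamma,v,t)+O(Q^{3\eta-c_0}),\qquad i=1,2,3.
\]
Write $a=(a_1,a_2)$. For large $Q$ and one of the charts, \eqref{chart} gives
\[
\|qf_t(a/q)\|\le|qf_t(a/q)-a_3|\le1/Q,\qquad|\gamma-\Gamma_t(a/q)|\lesssim Q^{3\eta-c_0},
\]
where the first estimate uses $3\eta<c_0-2$.

For each $Q$ there are $O(\log Q)$ choices of $M$ and of the chart. For each choice, Lemma~\ref{huang} leaves $O(Q^{2+\eta})$ possibilities for $(a,q)$. So, for infinitely many powers of two $Q$, the number $\gamma$ lies in one of $O(Q^{2+2\eta})$ intervals of length $O(Q^{3\eta-c_0})$, and these intervals do not depend on $c$. The set of such $\gamma$ has Hausdorff dimension at most $(2+2\eta)/(c_0-3\eta)$. Letting $\eta\to0$ proves the first assertion.

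In particular, for almost every $c>2$ the progressions in $\PP_c\subseteq\N_c$ have bounded length. For almost every $c\in(1,2)$, the bound \eqref{PNT} holds by \cite{LW}, and Theorem~\ref{MainNc} applies. This proves the second assertion.
\end{proof}

\end{document}
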